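\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Growth of positive harmonic functions]{Growth of positive harmonic
functions in cylinder-like and cone-like domains: a proof by two barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ramachandran's asymptotic formulas for positive
harmonic functions in domains that resemble Lipschitz cylinders or cones near
infinity. The function is compared with two explicit barriers on a long piece
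of the domain, and the resulting inequality is integrated. The same barriers
serve for cylinders and for cones.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^d$, $d\ge3$, be an unbounded domain, and let $u$ be a
positive harmonic function in $\Omega$ that vanishes continuously on
$\partial\Omega$. We write points as $(x,Y)\in\RR\times\RR^{d-1}$ or as
$\xi\in\RR^d$, and measure the growth of $u$ by one of
\[
M(t)=\sup\{u(t,Y):(t,Y)\in\Omega\},\qquad
\widetilde M(r)=\sup\{u(\xi):\xi\in\Omega,\ |\xi|=r\}.
\]

In every domain, Carleman's method bounds $\widetilde M$ from below in terms of
the first eigenvalues of the spherical sections. This bound goes back to Huber;
see \cite{FH}. Two-sided asymptotics require some regularity. In the plane they
come from conformal mapping \cite{War}. In higher dimensions, rotationally
symmetric horns and paraboloids were treated by Cranston and Li \cite{CL} and by
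DeBlassie \cite{DB}, and harmonic measure in paraboloids by Ba\~nuelos and
Carroll \cite{BC}.

Ramachandran \cite{R} dispensed with symmetry. He found the asymptotics of
$\log M$ and $\log\widetilde M$ when the rescaled domain is close to a Lipschitz
cylinder or cone, which may vary with the scale. These are Theorems
\ref{thm:cyl} and \ref{thm:cone} below. His proof extracts a limit of the
rescaled functions, controls it up to the boundary, and identifies it through
the classification of positive harmonic functions in Lipschitz cylinders and
cones. The asymptotics are then recovered with the uniform convergence and
representation theorems for slowly varying functions. A related blow-up analysis
at conical boundary points, for solutions of any sign, appears in \cite{KL}.

The proof given here needs none of these steps. We trap a piece of the rescaled
domain, of length $2L$, between a slightly thinner and a slightly thicker
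cylinder. Comparison with a hyperbolic sine in the first and a hyperbolic cosine
in the second gives the increment of $\log M$ over a length $L$, with an error
$\eps L+C$. The constant $C$ does not depend on $L$, so it is negligible when $L$
is large. One integration then gives the theorem. We use the maximum principle,
Harnack's inequality, two standard facts about Lipschitz cross-sections, and
Carleson's estimate, whose short proof is included. The argument gives both
theorems in full, but not the limit of $M(t+xa(t))/M(t)$ for fixed $x$, which is
an intermediate step in \cite{R}.

The rescaling, the variable $s$ below, and the use of compactness of the
cross-sections and of Carleson's estimate are taken from \cite{R}. Barriers on a
slightly different cone or cylinder are a classical Phragm\'en--Lindel\"of
device; see \cite[\S2]{AS} for a recent use. Lemma \ref{lem:car} is due to
Carleson \cite{Car}, and we prove it by a form of Domar's argument \cite{Dom}.

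One point about the statements needs care. The proofs in \cite{R} use some
properties of $\Omega$ that the definitions there do not list, chiefly that the
rescaled domains have Lipschitz charts of a fixed size. We state these properties
explicitly and assume nothing further. Remark \ref{rem:nec} shows that the
formula is false without them.

\section{Cylinder-like Domains}

\subsection{Notation and definitions}

An open set $G$ is \emph{$(r,\Lambda)$-Lipschitz at} $p\in\partial G$ if, in some
orthonormal coordinates, $G\cap B(p,r)$ is the part of $B(p,r)$ above the graph
of a $\Lambda$-Lipschitz function. A family of domains is \emph{uniformly
Lipschitz} if one pair $(r,\Lambda)$ works at all boundary points of all its
members. We write $\lambda(D)$ for the first Dirichlet eigenvalue of $D$, and
$S_R$ for the slab $\{|x|\le R\}$.

\begin{definition}\label{def:cyl}
Let $a$ be a positive Lipschitz function on $[0,\infty)$ with $a'(t)\to0$ as
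$t\to\infty$, and put $\Gamma_t=(\Omega-te_1)/a(t)$. The domain $\Omega$ is
\emph{cylinder-like} if there are domains $D_t\subset\RR^{d-1}$ such that:
\begin{enumerate}
\item Given $R,\delta>0$, for all large $t$ each point of $\Gamma_t\cap S_R$ is
within $\delta$ of $\RR\times D_t$, and each point of $(\RR\times D_t)\cap S_R$
is within $\delta$ of $\Gamma_t$.
\item The $D_t$ are uniformly Lipschitz, contain a fixed ball and lie in another,
and $\lambda(t):=\lambda(D_t)$ is continuous.
\item For some $r_0$ and $\Lambda$, the domain $\Omega$ is
$(r_0a(t),\Lambda)$-Lipschitz at every boundary point $(t,Y)$ with $t$ large.
\end{enumerate}
\end{definition}

This is \cite[Definition 2.2]{R}, with $a'\searrow0$ relaxed to $a'\to0$ and with
two conventions spelled out. Condition (3) is invoked in the proof of
\cite[Lemma 2.3]{R}. That (1) holds on slabs, and not only on compact sets, is
used in \cite{R} when the supremum over a section of the limiting cylinder is
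identified with a value of $M$.

Since $a'\to0$, we have $a(t)=o(t)$, and
\begin{equation}\label{eq:a}
a(t+xa(t))/a(t)\to1\quad\text{as $t\to\infty$, uniformly for bounded $x$.}
\end{equation}
We need two standard facts about the cross-sections.

\smallskip
\noindent\textbf{(F1)} \emph{A uniformly bounded, uniformly Lipschitz sequence of
domains $D_n$ has a subsequence converging to a bounded Lipschitz domain $D$ in
the following sense: each compact subset of $D$ lies in $D_n$, and each
neighborhood of $\overline D$ contains $D_n$, for all large $n$.}

This is the Arzel\`a--Ascoli theorem for the boundary graphs; see \cite{Ch} or
\cite[\S2.4]{HP}. The limit is connected because it is Lipschitz and its closure
is a Hausdorff limit of connected sets.

\smallskip
\noindent\textbf{(F2)} \emph{Given a bounded Lipschitz domain $D$ and
$\eps,\delta>0$, there are bounded smooth domains $E\Subset D\Subset F$ such that
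$\sqrt{\lambda(E)}-\sqrt{\lambda(F)}<\eps$ and every point of $F$ is at distance
less than $\delta$ from $E$.}

Indeed, $\lambda(E)\to\lambda(D)$ as $E$ exhausts $D$, since $C_c^\infty(D)$ is
dense in $H^1_0(D)$. As $F$ shrinks to $\overline D$, a weak $H^1$ limit of the
normalized first eigenfunctions vanishes outside $\overline D$. It lies in
$H^1_0(D)$ because $D$ is Lipschitz, and so $\lambda(F)\to\lambda(D)$.

\subsection{Theorem for cylinder-like domains}

\begin{theorem}\label{thm:cyl}
Let $u$ be a positive harmonic function in a cylinder-like domain $\Omega$, with
$u=0$ on $\partial\Omega$. Suppose that $\Omega\cap\{x<t\}$ is bounded for each
$t$, or more generally that $M(t)$ is nondecreasing for large $t$. Then
\begin{equation}\label{eq:main}
\log M(t)=(1+o(1))\int_1^t\frac{\sqrt{\lambda(\tau)}}{a(\tau)}\,d\tau
\qquad\text{as }t\to\infty.
\end{equation}
\end{theorem}

The monotonicity of $M$, which \cite{R} takes from the maximum principle, is no
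restriction, since it is necessary for \eqref{eq:main}. In fact the maximum
principle in a slab gives $M(t_1)\le\max\{M(T),M(t_2)\}$ for large $T<t_1<t_2$.
Hence $M$ is eventually nondecreasing as soon as it is unbounded as $t\to\infty$.

\begin{proof}
Introduce the variable $s$ and the functions $f,\theta$ by
\[
s=\phi(t)=\int_1^t\frac{d\tau}{a(\tau)},\qquad f(s)=\log M(t),\qquad
\theta(s)=\sqrt{\lambda(t)}.
\]
Then $s\to\infty$ as $t\to\infty$, the function $f$ is eventually nondecreasing,
and $\theta$ lies between two positive constants. We must show that
$f(s)\sim\int_0^s\theta$. The first lemma lets us pass from the maximum of $u$ on
a section to its values well inside the domain.

\begin{lemma}[Carleson's estimate]\label{lem:car}
Let $z\in G$, and let $G$ be $(r,\Lambda)$-Lipschitz at each boundary point in
$B(z,r)$. Let $v$ be positive and harmonic in $G$, with $v=0$ on
$\partial G\cap B(z,2r)$. Then $G\cap B(z,r)$ contains a ball of radius $cr$ on
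which $v\ge v(z)/C$. Here $c,C>0$ depend only on $d$ and $\Lambda$.
\end{lemma}

\begin{proof}
Take $r=1$ and put $\kappa=1/(4\sqrt{1+\Lambda^2})$. If $B(z,\kappa/2)\subset G$,
apply Harnack's inequality. Otherwise we may assume that $0\in\partial G$, that
$|z|<\kappa/2$, and that in $B(0,1)$ the set $G$ is given by
$h(w):=w_d-\Phi(w')>0$. The function $h$ is $1/(4\kappa)$-Lipschitz.

Let $B=B(e_d/2,\kappa)$ and $A=\sup_Bv$. The doubled ball lies in $G$, so
$A\le C\inf_Bv$, and it suffices to prove $v(z)\le CA$. For
$w\in G\cap B(0,\kappa)$ and $0\le\tau\le\frac12$ we have
$\dist(w+\tau e_d,\partial G)\ge\kappa(h(w)+\tau)$. Integrating the interior
estimate $|\nabla\log v|\le d/\dist(\cdot,\partial G)$ along this segment gives
\begin{equation}\label{eq:chain}
v(w)\le A\,h(w)^{-\beta},\qquad\beta=d/\kappa.
\end{equation}

Extended by zero, $v$ is subharmonic in $B(0,1)$. Fix $\eta\in(0,1)$ with
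$(1-\eta)^\beta>1-\kappa^d$. Put $\rho(w)=\kappa-|w|$, and let $w$ maximize
$\rho^\beta v$ on $\overline B(0,\kappa)$. On the ball $B(w,R)$, where
$R=\eta\rho(w)$, we have $v\le(1-\eta)^{-\beta}v(w)$. If $h(w)\le R/2$, then $v$
vanishes on the smaller ball $B(w-\frac34Re_d,\kappa R)$. The mean value
inequality would then give $v(w)\le(1-\kappa^d)(1-\eta)^{-\beta}v(w)<v(w)$. So
$h(w)>\eta\rho(w)/2$, and by \eqref{eq:chain},
\[
(\kappa/2)^\beta v(z)\le\rho(w)^\beta v(w)\le(2/\eta)^\beta A.\qedhere
\]
\end{proof}

The second lemma is the main step.

\begin{lemma}\label{lem:inc}
For every $\eps>0$ there is $L\ge1$ such that
\[
|f(s+L)-f(s)-L\theta(s)|\le\eps L\qquad\text{for all large }s.
\]
\end{lemma}

\begin{proof}
Suppose this is false for some $\eps$. Then for each integer $n\ge1$ there are
arbitrarily large $s_n=\phi(t_n)$ with
\begin{equation}\label{eq:bad}
|f(s_n+n)-f(s_n)-n\theta(s_n)|>\eps n.
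\end{equation}
Write $\Gamma_n=\Gamma_{t_n}$, $D_n=D_{t_n}$, $v_n(z)=u(t_ne_1+a(t_n)z)$, and let
$N_n(x)=M(t_n+xa(t_n))$ be the maximum of $v_n$ on the section at $x$. We take
$t_n$ so large that the following hold, with $r,c,C>0$ independent of $n$.
\begin{enumerate}
\item[(a)] Condition (1) holds with $R=2n$ and $\delta=1/n$.
\item[(b)] If $p\in\partial\Gamma_n\cap S_{2n}$ and $0<\sigma\le r$, then
$B(p,\sigma)$ contains a ball of radius $c\sigma$ disjoint from $\Gamma_n$.
\item[(c)] If $z\in\Gamma_n\cap S_{2n}$, then $\Gamma_n\cap B(z,1)$ contains a
ball of radius $c$ on which $v_n\ge v_n(z)/C$.
\item[(d)] $N_n$ is nondecreasing on $[-2n,2n]$, and $f(s_n+n)=\log N_n(L_n)$ for
some $L_n$ with $|L_n-n|\le1$.
\end{enumerate}
To see that this is possible, put $r=\min\{r_0/2,1\}$. By (3) and \eqref{eq:a},
$\Gamma_t$ is $(r,\Lambda)$-Lipschitz at its boundary points in $S_{2n+1}$ once
$t$ is large. This gives (b), and with Lemma \ref{lem:car} it gives (c). The last
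part of (d) holds because $\phi(t+xa(t))-\phi(t)\to x$, by \eqref{eq:a}.

\medskip
\noindent\textbf{Step I: trapping the domain.}
By (F1), we may pass to a subsequence along which $D_n$ converges to some $D$. For
each compact $K\subset D$ and each neighborhood $V$ of $\overline D$, we claim
that
\begin{equation}\label{eq:trap}
[-n-3,n+3]\times K\subset\Gamma_n,\qquad
\Gamma_n\cap S_{2n}\subset\RR\times V\qquad\text{for large }n.
\end{equation}
The second inclusion is immediate from (a). For the first, fix $\sigma\in(0,r]$
so that the closed $2\sigma$-neighborhood of $K$ lies in $D$. Suppose a point of
$[-n-3,n+3]\times K$ is not in $\Gamma_n$. By (a), it is within $1/n$ of some
$p\in\partial\Gamma_n$. By (b), some $q\in B(p,\sigma)$ has
$\dist(q,\Gamma_n)\ge c\sigma$. For large $n$ we have
$q\in(\RR\times D_n)\cap S_{2n}$ and $c\sigma>1/n$, which contradicts (a).

By (F2), choose smooth domains $E\Subset D\Subset F$ such that every point of $F$
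is at distance less than $c$ from $E$, and
\[
k_E-k_F<\eps/2,\qquad\text{where } k_E=\sqrt{\lambda(E)},\quad
k_F=\sqrt{\lambda(F)}.
\]
Let $\psi_E,\psi_F$ be their positive first eigenfunctions, with maximum $1$. From
now on $n$ is large, and we write $v,N,L$ for $v_n,N_n,L_n$. Since
$E\subset D_n\subset F$, we have $k_F\le\theta(s_n)\le k_E$.

\medskip
\noindent\textbf{Step II: the outer barrier.}
Put $m=\frac12\min_{\overline D}\psi_F>0$. By \eqref{eq:trap}, the bounded open
set $U=\Gamma_n\cap\{|x|<L\}$ lies in $\RR\times\{\psi_F>m\}$. The function
\[
H^+(x,Y)=\frac{N(L)}{m}\,\frac{\cosh k_Fx}{\cosh k_FL}\,\psi_F(Y)
\]
is positive and harmonic in $\RR\times F$. On $\partial\Gamma_n$ we have $v=0$,
and on the ends $x=\pm L$ of $U$ we have $v\le N(L)\le H^+$ by (d). Hence
$v\le H^+$ in $U$. Taking $x=0$ gives
\begin{equation}\label{eq:outer}
N(0)\le\frac2m\,e^{-k_FL}N(L).
\end{equation}

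\medskip
\noindent\textbf{Step III: the inner barrier.}
Apply (c) at a point $z$ of the section $x=L$ where $v(z)=N(L)$. The resulting
ball has radius $c$ and its center lies in $\RR\times F$, so it meets
$[L-1,L+1]\times E$. Thus $v\ge N(L)/C$ at some point of that set. Fix a domain
$E'$ with $E\Subset E'\Subset D$. By \eqref{eq:trap}, Harnack's inequality applies
in $(L-2,L+2)\times E'$, and its constant does not depend on $L$. Therefore
\[
v\ge bN(L)\quad\text{on }\{L\}\times\overline E,
\]
with $b>0$ independent of $n$. The function
\[
H^-(x,Y)=bN(L)\,\frac{\sinh k_E(x+L)}{\sinh 2k_EL}\,\psi_E(Y)
\]
is harmonic in $(-L,L)\times E$. It is at most $bN(L)$ on the end $x=L$ and
vanishes on the rest of the boundary. Hence $H^-\le v$ in this cylinder. At a
point $(0,Y)$ with $\psi_E(Y)=1$ we get
\begin{equation}\label{eq:inner}
N(0)\ge\frac{bN(L)}{2\cosh k_EL}\ge\frac b2\,e^{-k_EL}N(L).
\end{equation}

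By \eqref{eq:outer}, \eqref{eq:inner} and (d),
\[
k_Fn-O(1)\le f(s_n+n)-f(s_n)\le k_En+O(1).
\]
Since $k_F\le\theta(s_n)\le k_E$, the left side of \eqref{eq:bad} is at most
$\eps n/2+O(1)$. For large $n$ this is a contradiction.
\end{proof}

It remains to integrate. Fix $\eps>0$, take $L$ from Lemma \ref{lem:inc}, and for
large $s$ put $\bar f(s)=\frac1L\int_s^{s+L}f$. Then $\bar f$ is locally
absolutely continuous, and the lemma says that $|\bar f'-\theta|\le\eps$ almost
everywhere for large $s$. Also $\bar f(s-L)\le f(s)\le\bar f(s)$, because $f$ is
nondecreasing. As $\theta$ is bounded, it follows that
\[
\Big|f(s)-\int_0^s\theta\Big|\le\eps s+O(1).
\]
Since $\eps$ is arbitrary and $\inf\theta>0$, we conclude that
$f(s)\sim\int_0^s\theta$. This is \eqref{eq:main}.
\end{proof}

\begin{remark}
Let $B$ be the unit ball of $\RR^{d-1}$. The paraboloid
$\{x>0,\ |Y|<Ax^\gamma\}$, $0<\gamma<1$, is cylinder-like with $D_t=B$ and
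$a(t)=At^\gamma$ for $t\ge1$. In this case
\[
\log M(t)\sim\frac{\sqrt{\lambda(B)}}{A(1-\gamma)}\,t^{1-\gamma}.
\]
\end{remark}

\begin{remark}\label{rem:nec}
The conventions we made explicit cannot be dropped. Note that the proof used the
boundary condition only for large $x$, so the theorem applies to any
cylinder-like end in which $u$ is unbounded. In each example below we take
$a\equiv1$ and $D_t=B$.

\emph{Charts of fixed size.} Remove from $(0,\infty)\times B$ the thin wall
$\{x\ge1,\ \frac1{4x}\le y_1\le\frac1{2x}\}$. The result is a Lipschitz domain
satisfying (1) and (2), but not (3). Beyond $x=1$ it consists of two
cylinder-like tubes whose cross-section is a half-ball $B^+$. If \eqref{eq:main}
held, $u$ would be unbounded in one of them. The theorem for that tube would give
$\log M(t)\ge(\sqrt{\lambda(B^+)}-o(1))\,t$. This contradicts \eqref{eq:main},
since $\lambda(B^+)>\lambda(B)$.

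\emph{Convergence on slabs.} Attach to $(0,\infty)\times B$ a thinner straight
tube, at an acute angle to the axis. It leaves every compact subset of the
rescaled picture. If $u$ is the Martin function of the new end, the theorem
applied along that tube shows that $M$ grows faster than \eqref{eq:main} allows.

\emph{Monotonicity of $M$.} In $\RR\times B$, take
$u=e^{-x\sqrt{\lambda(B)}}\psi_B(Y)$.
\end{remark}

\section{Cone-like Domains}

\subsection{Notation and definitions}

For a Lipschitz domain $D\subsetneq\Sph$, let $\lambda(D)$ be the first Dirichlet
eigenvalue of the spherical Laplacian $\Delta_{\mathbb S}$. The
\emph{characteristic constant} $\alpha(D)$ is the positive root of
$\alpha(\alpha+d-2)=\lambda(D)$. We now put $\Gamma_t=\Omega/t$.

\begin{definition}\label{def:cone}
The domain $\Omega$ is \emph{cone-like} if there are domains $D_t\subsetneq\Sph$,
with cones $\mathfrak G_t=\{r\omega:r>0,\ \omega\in D_t\}$, such that:
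\begin{enumerate}
\item Given $R>1$ and $\delta>0$, for all large $t$ each point of $\Gamma_t$ in
the shell $\{1/R\le|\xi|\le R\}$ is within $\delta$ of $\mathfrak G_t$, and each
point of $\mathfrak G_t$ in that shell is within $\delta$ of $\Gamma_t$.
\item The $D_t$ are uniformly Lipschitz in local coordinates on $\Sph$, and
$\alpha(t):=\alpha(D_t)$ is continuous and lies between two positive constants.
\item For some $r_0\in(0,1)$ and $\Lambda$, the domain $\Omega$ is
$(r_0|p|,\Lambda)$-Lipschitz at every boundary point $p$ with $|p|$ large.
\end{enumerate}
\end{definition}

This is \cite[Definition 3.2]{R}, together with the condition (3) that is invoked
in the proof of \cite[Lemma 3.2]{R}.

Facts (F1) and (F2) hold on the sphere, with $\alpha$ in place of $\sqrt\lambda$.
For (F1), the complements of the $D_n$ contain caps of a fixed radius, so a
subsequence omits a fixed cap and can be projected stereographically. The proof
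of (F2) is unchanged.

\subsection{Theorem for cone-like domains}

\begin{theorem}\label{thm:cone}
Let $u$ be a positive harmonic function in a cone-like domain $\Omega$, with
$u=0$ on $\partial\Omega$. Then
\[
\log\widetilde M(r)=(1+o(1))\int_e^r\frac{\alpha(y)}{y}\,dy
\qquad\text{as }r\to\infty.
\]
\end{theorem}

\begin{proof}
Put $f(s)=\log\widetilde M(e^s)$ and $\theta(s)=\alpha(e^s)$. By the maximum
principle, $f$ is nondecreasing. It suffices to prove Lemma \ref{lem:inc} for this
pair, since the integration that follows it then gives $f(s)\sim\int_0^s\theta$.

Identify $\RR^d\setminus\{0\}$ with $\RR\times\Sph$ through $x=\log|\xi|$ and
$Y=\xi/|\xi|$, and measure distances in the product metric $|d\xi|^2/|\xi|^2$.
Then $\mathfrak G_t$ becomes $\RR\times D_t$, shells become slabs, and dilations
become translations in $x$. In the proof of Lemma \ref{lem:inc} take
\[
t_n=e^{s_n},\qquad v_n(\xi)=u(t_n\xi),\qquad N_n(x)=\widetilde M(t_ne^x),\qquad
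L_n=n.
\]
Property (d) is clear. Property (a) follows from (1), because the two metrics are
comparable on each shell. On $B(z,|z|/2)$, the product distance is comparable,
with absolute constants, to the Euclidean distance divided by $|z|$. So (3) gives
(b), and Lemma \ref{lem:car} with radius $r_0|z|/4$ gives (c). Step I now applies
as written, with $k_E=\alpha(E)$ and $k_F=\alpha(F)$.

In these coordinates
$\Delta=e^{-2x}\big(\partial_x^2+(d-2)\partial_x+\Delta_{\mathbb S}\big)$. If
$(k,\psi)$ is $(k_E,\psi_E)$ or $(k_F,\psi_F)$, then
\[
\Delta(e^{kx}\psi)=0,\qquad
\Delta(e^{-kx}\psi)=-2(d-2)k\,e^{-(k+2)x}\psi\le0.
\]
Hence the same formulas define a superharmonic $H^+$ and a subharmonic $H^-$,
which is all that the comparisons in Steps II and III require. The Harnack
constant in Step III is independent of $L$ by dilation invariance. Thus
\eqref{eq:outer} and \eqref{eq:inner} hold, and Lemma \ref{lem:inc} follows as
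before.
\end{proof}

\end{document}
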